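\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Exponentially small orders of vanishing]
{On exponentially small orders of vanishing of big divisors on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients of the negative part of a big divisor are continuous convex functions of its numerical class. On a surface they are locally piecewise linear. We show that in every dimension at least three they need not satisfy any \L ojasiewicz inequality. There is a smooth rational threefold, with a nef and big divisor $N$ and prime divisors $E$ and $F$, on which the coefficient of $F$ in the negative part of $N-tE$ lies between two positive multiples of $t\varphi^{-3/t}$, where $\varphi$ is the golden ratio.

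It follows that $F$ enters the base locus of $|m(kN-E)+A|$, for a fixed ample $A$, only when $m$ is exponential in $k$. Further, a plane section of the movable cone has a boundary arc tangent to infinite order to a rational line which it meets in one point. The proof takes place on the infinite cyclic cover of a cycle of rational curves.
\end{abstract}
\maketitle

\begin{center}{\textbf{Introduction}}\end{center}

Let $X$ be a smooth complex projective variety, $F\subset X$ a prime divisor, and $L$ a big $\R$-divisor. The \emph{asymptotic order of vanishing} of $L$ along $F$ is
$$\sigma_F(L)=\inf\{\ord_F\Delta\ :\ \Delta\geq 0,\ \Delta\equiv L\}.$$
When $L$ is a $\Q$-divisor, the infimum may be taken over $\Delta\sim_\Q L$. The function $\sigma_F$ is homogeneous, convex and continuous on the big cone, and it vanishes on nef and big classes. The finite sum $\sum_F\sigma_F(L)F$ is the negative part of the divisorial Zariski decomposition of $L$. It is zero exactly when $L$ lies in the closed movable cone, and subtracting it from $L$ always gives a class in that cone. For all this, see \cite{nak}, III.1, \cite{bou} and \cite{elmnp}.

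One would like to know how irregular these functions can be. On a surface they are locally piecewise linear on the big cone, by Bauer, K\"uronya and Szemberg \cite{bks}. They are also piecewise linear when the linear series of $X$ are finitely generated \cite{elmnp}. At the other extreme, abstract graded systems of ideals and incomplete linear series have essentially arbitrary asymptotic invariants, subject to convexity (\cite{wolfe}, \cite{klm}). Complete linear series in higher dimension lie somewhere between. Their orders of vanishing can be irrational \cite{cut}, and a Zariski decomposition can fail to exist on every birational model \cite{nak}. Their volume can be a transcendental function \cite{klm}, and near the boundary of the big cone it can decay like a fractional power, or oscillate between two powers (\cite{les2}, \cite{flt}).

None of these results says how slowly a divisor can enter the negative part as one leaves the nef cone.

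\begin{question*}
Let $N$ be a nef and big divisor and $E$ a divisor, both integral. Suppose $\sigma_F(N-tE)>0$ for all small $t>0$. Is there an exponent $r$ with $\sigma_F(N-tE)\geq t^r$ for all small $t>0$?
\end{question*}

Such a \L ojasiewicz inequality holds on surfaces. It also holds whenever $\sigma_F$, or the volume function, is semialgebraic or subanalytic near $N$. We know of no printed source which poses or decides the question. The purpose of this paper is to answer it in the negative in the first possible dimension, and to find the exact rate in an example. Write $\varphi=(1+\sqrt5)/2$.

\begin{theoremi}\label{main}
There is a smooth projective rational threefold $X$, with a nef and big divisor $N$ and prime divisors $E$ and $F$, all defined over $\Q$, such that for $0<t\leq 1/2$ the class $N-tE$ is big and
$$\frac1{128}\,t\,\varphi^{-3/t}\ \leq\ \sigma_F(N-tE)\ \leq\ 12\,t\,\varphi^{-3/t}.$$
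\end{theoremi}

Products with projective spaces give the same behavior in all higher dimensions.

The theorem has a concrete meaning for linear systems. If $\sigma_F(L)>0$ and $A$ is a fixed ample divisor, then $F$ is a fixed component of $|mL+A|$ for all large $m$. One might hope that, on a given variety, ``large'' could be bounded by a polynomial in the degree of $L$. This is false. Let $f_1=f_2=1,\ f_3=2,\ldots$ be the Fibonacci numbers.

\begin{theoremi}\label{base}
Let $A$ be an ample divisor on $X$ such that $|A+F|$ has no base points. There is a constant $C$ such that, for every even $k\geq2$:
\begin{enumerate}
\item $F$ is not in the base locus of $|m(kN-E)+A|$ if $2\leq m\leq f_{3k+3}$;
\item $F$ is in the base locus of $|m(kN-E)+A|$ if $m>Cf_{3k+3}$.
\end{enumerate}
\end{theoremi}

The same rate appears in the shape of the movable cone.

\begin{theoremi}\label{cone}
Let $A$ be ample on $X$, and let $\delta(t)$ be the least $\delta\geq0$ for which $N-tE+\delta A$ lies in the closed movable cone. For small $t>0$, the ratio $\delta(t)/(t\varphi^{-3/t})$ stays between two positive constants. Moreover, the volume function of $X$ is not subanalytic in any neighborhood of $N$.
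\end{theoremi}

Here is the mechanism. We take a surface containing a triangle $B$ of $(-3)$-curves, and a $\PP^1$-bundle over it which is flat along $B$, with monodromy of infinite order. Over $B$ lies a cycle of three ruled surfaces, one of which is $F$. The horizontal curves through a general point $y$ of this cycle continue to an infinite chain, and $E$ comes from blowing up $y$. A divisor with a multiple point at $y$ must contain many curves of the chain, but its degree on a fibre limits their number. It can stop following the chain only by containing the ruled surfaces. The multiplicity it needs there falls off geometrically with the distance from $y$, because orders of vanishing along a chain of $(-3)$-curves are governed by the recursion $g_{n+1}=3g_n-g_{n-1}$.

The ingredients have been used before for other purposes. A nef and big divisor which is non-torsion on its null curve is due to Zariski \cite{zar}, and the passage to a split $\PP^1$-bundle is Cutkosky's \cite{cut}. Gluing maps which generate an infinite equivalence relation are a known obstruction to semiampleness (\cite{keel}, \cite{kol}). The infinite cyclic cover of a cycle of curves, and summation over its deck group, are familiar from the cusps of Hilbert modular surfaces \cite{hirz}. What is new is the pair of matching estimates, Propositions \ref{lower} and \ref{upper}.

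Section 1 describes the surface and the cover, and Section 2 the threefold. The lower bound is proved in Section 3 and the upper bound in Section 4. Section 5 deduces the three theorems.

\section{A cycle of rational curves and its infinite cyclic cover}

Take the coordinate triangle in $\PP^2$, and on each side choose four distinct points other than the vertices. Let $T$ be the blow-up of the twelve points, and $h$ the pull-back of a line. The proper transforms of the sides are $B_i$, $i\in\Z/3$. Write
$$B=B_0+B_1+B_2,\qquad H=h+B.$$
Then $B_i^2=-3$, $K_T\sim-B$ and $H\cdot B_i=0$. Since $H-B$ is nef, $H$ is non-negative on all other curves. So $H$ is nef, and $H^2=4$.

\begin{lemma}\label{vanish}
Suppose $j\geq m\geq1$. Then $H^1(T,\OO(jH-mB))=0$, and $|jH-mB|$ has no base points off $B$.
\end{lemma}
\begin{proof}
The divisor
$$jH-mB-K_T\sim(j-m+1)H+(m-1)h$$
is nef and big, so Kawamata--Viehweg vanishing applies. The second assertion follows from $jH-mB=jh+(j-m)B$.
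\end{proof}

The restriction of $\OO(H)$ to $B$ has degree zero on each component, so it defines an element $q\in\Pic^0(B)\cong\C^*$. Moving one of the twelve points along its side multiplies $q$ by the ratio of the two coordinates of that point, or by the inverse ratio. We may therefore choose the points, with rational coordinates, so that
\begin{equation}\label{q}
q\text{ is not a root of unity.}
\end{equation}

We now use the classical topology. Let $U$ be an open neighborhood of $B$ which deformation retracts onto $B$. Then $\pi_1(U)=\Z$. Let $\tau:\tilde U\to U$ be the universal cover. The inverse image of $B$ is an infinite chain of $(-3)$-curves $\tilde B_n$, $n\in\Z$, numbered so that $\tilde B_n$ maps isomorphically onto $B_{n\bmod3}$.

\begin{lemma}\label{nbhd}
Every finite chain $\tilde B_\alpha\cup\dots\cup\tilde B_\beta$ has a connected open neighborhood $W\subset\tilde U$ such that
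\begin{enumerate}
\item $W$ meets $\tilde B_n$ only for $\alpha-1\leq n\leq\beta+1$;
\item a holomorphic line bundle on $W$ of degree zero on $\tilde B_\alpha,\dots,\tilde B_\beta$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
The chain contracts to a cyclic quotient singularity, which is rational (\cite{bpv}, Chapter III). Let $W$ be the inverse image of a small contractible Stein neighborhood of the singular point. Then (1) holds, $W$ retracts onto the chain, and $H^1(W,\OO_W)=0$. By the exponential sequence $\Pic(W)$ injects into $H^2(W,\Z)$, and a class there is determined by its degrees on the curves of the chain.
\end{proof}

Call such a $W$ a \emph{good neighborhood} of the chain. Put $\lambda=\varphi^2$, so that $\lambda+\lambda^{-1}=3$. The next lemma says how fast the order of a function can decrease along the chain.

\begin{lemma}\label{decay}
Let $W$ be a good neighborhood of $\tilde B_{-M}\cup\dots\cup\tilde B_M$, with $M\geq1$. Let $s\neq0$ be a holomorphic function on $W$ with multiplicity $\mu$ at some point of $\tilde B_0$. Then
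$$\ord_{\tilde B_n}s\ \geq\ \frac{\mu}{5}\,\lambda^{-|n|}\qquad\text{for }|n|\leq M.$$
\end{lemma}
\begin{proof}
Write the divisor of $s$ as $\sum_{|n|\leq M}b_n\tilde B_n+R$, where $R$ is effective and contains no curve of the chain. Set $b_{M+1}=b_{-M-1}=0$. Intersecting with $\tilde B_n$ gives
\begin{equation}\label{super}
3b_n-b_{n-1}-b_{n+1}=R\cdot\tilde B_n\geq0\qquad(|n|\leq M).
\end{equation}
At the given point $R$ has multiplicity at least $\mu-b_0-b_1-b_{-1}$, and this number is a lower bound for $R\cdot\tilde B_0$. Hence $4b_0\geq\mu$.

Let $u_j=\lambda^j-\lambda^{-j}$, so $u_0=0$ and $u_{j+1}=3u_j-u_{j-1}$. We claim that
$$b_n\ \geq\ \frac{u_{M+1-n}}{u_{M+2-n}}\,b_{n-1}\qquad(1\leq n\leq M+1).$$
This is trivial for $n=M+1$. If it holds for $n+1$, then \eqref{super} gives
$$b_{n-1}\leq\Big(3-\frac{u_{M-n}}{u_{M+1-n}}\Big)b_n=\frac{u_{M+2-n}}{u_{M+1-n}}\,b_n,$$
which is the claim for $n$. Multiplying these inequalities, we find for $0\leq n\leq M$
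$$b_n\ \geq\ \frac{u_{M+1-n}}{u_{M+1}}\,b_0\ \geq\ (1-\lambda^{-2})\lambda^{-n}\,\frac\mu4 .$$
As $1-\lambda^{-2}>4/5$, the lemma follows for $n\geq0$. The case $n\leq0$ is symmetric.
\end{proof}

\section{The threefold and an infinite chain of curves}

Let $\pi:Y\to T$ be the $\PP^1$-bundle of rank one quotients of $\OO(H)\oplus\OO(2H)$, and let $N$ be the tautological class. Thus
\begin{equation}\label{push}
\pi_*\OO(dN)=\bigoplus_{j=0}^{d}\OO\big((d+j)H\big).
\end{equation}
Since $H$ is nef, so is $N$, and $N^3=(1+2+4)H^2=28$. The two summands determine two disjoint sections of $\pi$.

Write $F_i=\pi^{-1}(B_i)$ and $F=F_1$. As $\OO(H)$ is trivial on $B_i$, we have $F_i\cong B_i\times\PP^1$. We call the curves $B_i\times\{z\}$ \emph{horizontal}. A horizontal curve $C\subset F_i$ satisfies
\begin{equation}\label{horiz}
N\cdot C=0,\qquad F_i\cdot C=-3,\qquad F_{i\pm1}\cdot C=1.
\end{equation}

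Fix a rational point $p\in B_0$ which is not a node of $B$, and a rational point $y\in\pi^{-1}(p)$ on neither of the two sections. Let $X$ be the blow-up of $Y$ at $y$, with exceptional divisor $E$. On $X$ we keep the names $N$ for the pull-back of $N$, and $F_i$ for the proper transforms. For $0\leq t\leq1$ the class $N-tE$ is big, since its volume is at least $28-t^3$. Members of $|dN-mE|$ on $X$ correspond to members of $|dN|$ on $Y$ with multiplicity at least $m$ at $y$, and corresponding members have the same order along each $F_i$. So the estimates may be made on $Y$.

Let $W$ be a good neighborhood of a finite chain, and write $Y_W=W\times_TY$. By Lemma \ref{nbhd}, $\tau^*\OO(H)$ has a nowhere vanishing section $\epsilon$ on $W$. The frame $(\epsilon,\epsilon^2)$ identifies $Y_W$ with $W\times\PP^1$. In the resulting fibre coordinate $z$, the two sections are $z=0$ and $z=\infty$. By \eqref{push}, a section of $\OO(dN)$ on $Y_W$ is the same as a polynomial of degree at most $d$ in $z$, with coefficients holomorphic on $W$. The map $Y_W\to Y$ is a local isomorphism, so multiplicities may be computed upstairs.

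\begin{lemma}\label{distinct}
Let $c\in\C^*$. As $\tilde B_n$ runs over the chain, the curves $\tilde B_n\times\{z=c\}$ map to distinct horizontal curves of $Y$.
\end{lemma}
\begin{proof}
Only indices congruent modulo $3$ need to be compared. The restriction of $\epsilon$ to $\tilde B_n$ is a trivialization $\epsilon_n$ of $\OO(H)$ on $B_{n\bmod3}$, and consecutive ones agree at the nodes. By the definition of $q$, after replacing it by $q^{-1}$ if necessary, $\epsilon_{n+3}=q\epsilon_n$. So the fibre coordinates on $F_{n\bmod3}$ coming from $\tilde B_n$ and from $\tilde B_{n+3r}$ differ by the factor $q^{r}$. Now use \eqref{q}.
\end{proof}

\section{The lower bound}

\begin{proposition}\label{lower}
Let $d,m\geq1$, and let $D\in|dN|$ have multiplicity at least $m$ at $y$. Then
$$\ord_FD\ \geq\ \frac{m}{128}\,\varphi^{-3d/m}.$$
Further, $\ord_{F_i}D\leq3\ord_FD$ for each $i$.
\end{proposition}
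\begin{proof}
Write $a_i=\ord_{F_i}D$, $a=a_1$, and $D'=D-\sum a_iF_i$. A general horizontal curve $C\subset F_1$ is not contained in $D'$, so \eqref{horiz} gives
$$0\leq D'\cdot C=3a_1-a_0-a_2.$$
Thus $a_i\leq3a$ for each $i$.

Let $M=\lceil3d/2m\rceil$, and let $W$ be a good neighborhood of $\tilde B_{-M}\cup\dots\cup\tilde B_M$. Let $\tilde p\in\tilde B_0$ lie over $p$, and scale $\epsilon$ so that the point of $Y_W$ over $\tilde p$ and $y$ has $z=1$. Put $w=z-1$. For $|n|\leq M$, let $C_n\subset Y$ be the image of $\tilde B_n\times\{w=0\}$. The pull-back of $D$ has an equation
$$\sum_{j=0}^d s_jw^j=0,\qquad s_j\in\OO(W).$$
The hypothesis at $y$ says that $\mult_{\tilde p}s_j\geq m-j$ for all $j$.

Fix $n$ with $|n|\leq M$, and let $i=n\bmod3$. Then $a_i=\min_j\ord_{\tilde B_n}s_j$. Let $j_n$ be the least $j$ for which this minimum is attained. Divide the equation by the $a_i$-th power of a local equation of $\tilde B_n$, and restrict to $\tilde B_n\times\PP^1$. This shows that $j_n$ is the coefficient of $C_n$ in the effective divisor $D'|_{F_i}$. On the other hand, Lemma \ref{decay} applied to $s_{j_n}$ gives
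$$3a\ \geq\ a_i\ \geq\ \frac{m-j_n}{5}\,\lambda^{-|n|},$$
that is,
\begin{equation}\label{jn}
j_n\ \geq\ m-15a\lambda^{|n|}.
\end{equation}

Each of the three divisors $D'|_{F_i}$ has degree $d$ on the fibres of $\pi$. The curves $C_n$ have degree one on those fibres, and they are distinct by Lemma \ref{distinct}. Therefore $\sum_{|n|\leq M}j_n\leq3d$. Since $(2M+1)m\geq3d+m$, summing \eqref{jn} yields
$$m\ \leq\ 15a\sum_{|n|\leq M}\lambda^{|n|}\ \leq\ \frac{30\,a\,\lambda^M}{1-\lambda^{-1}} .$$
Finally, $1-\lambda^{-1}=\varphi^{-1}$ and $\lambda^M\leq\varphi^{2+3d/m}$. So $m\leq30\varphi^3\,a\,\varphi^{3d/m}$, and $30\varphi^3<128$.
\end{proof}

\section{The upper bound: summing over the cover}

We now construct divisors for which Proposition \ref{lower} is sharp up to a constant. On the cover we write down a section which has multiplicity at least $m$ at every point over $y$. Near the middle of the chain the multiplicity comes from a polynomial in $z$. Farther out it comes from a function on the base.

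\begin{proposition}\label{upper}
Let $k\geq2$ be even, $2\leq m\leq f_{3k+3}$, and $d\geq km$. Then there is a divisor $D\in|dN|$ with
$$\mult_yD\geq m\qquad\text{and}\qquad\ord_FD=1.$$
\end{proposition}
\begin{proof}
Define integers $g_n$, $n\in\Z$, by $g_1=g_2=1$ and $g_{n-1}+g_{n+1}=3g_n$. The sequence is
$$\dots,\ 34,\ 13,\ 5,\ 2,\ 1,\ 1,\ 2,\ 5,\ 13,\ 34,\ \dots,$$
and $g_{1-j}=g_{2+j}=f_{2j+1}$ for $j\geq0$. Write $k=2l$, $\alpha=-3l$ and $\beta=3l+3$. Then $g_\alpha=g_\beta=f_{3k+3}$, so
\begin{equation}\label{ends}
g_n\geq m\qquad\text{for }n\leq\alpha\text{ and for }n\geq\beta .
\end{equation}

Let $W$ be a good neighborhood of $\tilde B_\alpha\cup\dots\cup\tilde B_\beta$. By the recursion, the divisor
$$\sum_{n=\alpha-1}^{\beta+1}g_n\,(\tilde B_n\cap W)$$
has degree zero on each of $\tilde B_\alpha,\dots,\tilde B_\beta$. So it is the divisor of a holomorphic function $u$ on $W$.

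Let $\Gamma=\tilde B_{\alpha+1}\cup\dots\cup\tilde B_{\beta-1}$. There are exactly $k$ multiples of $3$ strictly between $\alpha$ and $\beta$, so $\Gamma$ contains exactly $k$ points $p_1,\dots,p_k$ over $p$. Let $(p_r,z_r)\in W\times\PP^1$ be the point over $p_r$ which maps to $y$, and set
$$\Phi=u\cdot\prod_{r=1}^k(z-z_r)^m.$$
This polynomial has degree $km\leq d$. It is therefore a section on $W$ of $\tau^*V$, where $V=\pi_*\OO(dN)$. It has multiplicity at least $m$ at each $(p_r,z_r)$, and order $g_n$ along $\tilde B_n\times\PP^1$.

Let $Z\subset T$ be the subscheme defined by the divisor $mB$. By \eqref{ends}, the image of $\Phi$ in $\tau^*(V\otimes\OO_Z)$ vanishes on $W-\Gamma$. Since $\Gamma$ is compact, this image extends by zero to a section of $\tau^*(V\otimes\OO_Z)$ on all of $\tilde U$, with compact support. Add up its values on the sheets of $\tau$. The sum is locally finite, and defines a holomorphic section $\bar s$ of $V\otimes\OO_Z$. It is algebraic because $Z$ is projective.

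As $d\geq m$, Lemma \ref{vanish} and \eqref{push} give $H^1(T,V(-mB))=0$. Hence $\bar s$ lifts to a section
$$s\in H^0(T,V)=H^0(Y,\OO(dN)).$$

Near the fibre over $p$, the section $s$ is the sum of the $k$ branches of $\Phi$ at $p_1,\dots,p_k$ and of a section vanishing to order at least $m$ along $F_0$. Every one of these summands has multiplicity at least $m$ at $y$.

Near the fibre over a general point of $B_1$, the section $s$ is the sum of the branches of $\Phi$ along those $\tilde B_n\subset\Gamma$ with $n\equiv1\bmod3$, and of a section vanishing to order at least $m\geq2$ along $F$. The branch with $n=1$ has order exactly one along $F$. The other branches have order at least $5$. So $\ord_Fs=1$, and we take for $D$ the divisor of $s$.
\end{proof}

\begin{remark}
Suppose that $q$ had finite order $e$. Then the $z_r$ would take at most $e$ values, and one factor $(z-z_r)^m$ for each value would suffice. The construction would work with $d=em$ for every $m\geq2$, and would give $\sigma_F(N-tE)=0$ for $0\leq t\leq1/e$. So \eqref{q} cannot be omitted from Theorem \ref{main}.
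\end{remark}

\section{Base loci, the movable cone, and the volume}

\begin{proof}[Proof of Theorem \ref{main}]
The threefold $X$ is rational, and bigness was checked in Section 2. Suppose $t$ is rational and $\Delta\sim_\Q N-tE$ is effective. For a suitable $d$ we have $d\Delta\in|dN-mE|$, with $m=td$. Proposition \ref{lower} gives $\ord_F\Delta\geq t\varphi^{-3/t}/128$. This is the lower bound for rational $t$, and it extends to real $t$ by continuity.

For the upper bound, let $k\geq2$ be the largest even integer with $k\leq1/t$. Apply Proposition \ref{upper} with $m=f_{3k+3}$ and $d=km$. It gives $\sigma_F(kN-E)\leq1/f_{3k+3}$. Now
$$N-tE=t(kN-E)+(1-tk)N,$$
and $\sigma_F(N)=0$, so $\sigma_F(N-tE)\leq t/f_{3k+3}$. Since $f_n\geq\varphi^{n-2}$ and $k>1/t-2$, we have $f_{3k+3}\geq\varphi^{3/t-5}$. Finally $\varphi^5<12$.
\end{proof}

For $n>3$, replace $X$ by $X\times\PP^{n-3}$, add a hyperplane class to $N$, and pull back $E$ and $F$. By the K\"unneth formula, $\sigma_F(N-tE)$ does not change. So the Question has a negative answer in every dimension $n\geq3$.

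\begin{proof}[Proof of Theorem \ref{base}]
If $2\leq m\leq f_{3k+3}$, Proposition \ref{upper} gives a member of $|m(kN-E)-F|$ which does not contain $F$. Adding a general member of $|A+F|$ proves (1).

Since $N$ is big, there are an integer $r>0$ and an effective divisor $G\sim rN-A$. Suppose $D\in|m(kN-E)+A|$ does not contain $F$. Then $D+G\in|(km+r)N-mE|$, and Proposition \ref{lower} gives
$$\ord_FG\ \geq\ \frac m{128}\,\varphi^{-3k-3r/m}\ \geq\ \frac m{128}\,\varphi^{-3k-3r}.$$
As $\varphi^{3k}\leq f_{3k+3}$, assertion (2) holds with $C=128\,\varphi^{3r}\ord_FG$.
\end{proof}

For the movable cone we need the whole negative part.

\begin{lemma}\label{neg}
For $0<t\leq1/2$, the negative part of $N-tE$ has the form $\sum_ic_iF_i$, with $0\leq c_i\leq3\sigma_F(N-tE)$.
\end{lemma}
\begin{proof}
By continuity we may take $t$ rational. Let $d\geq m\geq1$. By Lemma \ref{vanish} and \eqref{push}, the sections of $\OO(dN)$ vanishing on $m\pi^*B$ have no common zero off $\pi^{-1}(B)$. They all have multiplicity at least $m$ at $y$. So only $E$ and the $F_i$ can occur in the negative part.

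To exclude $E$, take an effective $\Delta\equiv N-tE$, and let $e=\ord_E\Delta$. Then
$$N-tE\equiv\frac{t}{t+e}(\Delta-eE)+\frac{e}{t+e}N.$$
The first summand does not contain $E$, and $\sigma_E(N)=0$. Hence $\sigma_E(N-tE)=0$. The bound on the $c_i$ follows from the last assertion of Proposition \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Write $\sigma(t)=\sigma_F(N-tE)$. Choose $c>0$ so that $A+\sum x_iF_i$ is ample whenever $0\leq x_i\leq c$. With $c_i$ as in Lemma \ref{neg} and $\delta=3\sigma(t)/c$, the class
$$N-tE+\delta A=\Big(N-tE-\sum c_iF_i\Big)+\Big(\delta A+\sum c_iF_i\Big)$$
is the sum of a movable class and an ample one. So $\delta(t)\leq3\sigma(t)/c$. In particular, $\delta(t)\to0$ as $t\to0$.

In the other direction, the convex function $\sigma_F$ is Lipschitz near the big class $N$, and it vanishes at $N-tE+\delta(t)A$. So $\sigma(t)\leq C'\delta(t)$ for some constant $C'$ and all small $t$. The first assertion now follows from Theorem \ref{main}.

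For the second we use a theorem of Fulger, Koll\'ar and Lehmann \cite{fkl}: if $L$ is a big $\R$-divisor and $G$ is effective, then $\vol(L-G)=\vol(L)$ if and only if $G$ is at most the negative part of $L$. Thus, for small $t,x\geq0$,
$$\vol(N-tE-xF)=\vol(N-tE)\quad\Longleftrightarrow\quad x\leq\sigma(t).$$
If the volume were subanalytic near $N$, the graph of $\sigma$ would be subanalytic near the origin. The function $\sigma$ is continuous and vanishes only at $t=0$, so the \L ojasiewicz inequality (\cite{bm}, Theorem 6.4) would bound it below by a power of $t$. This contradicts Theorem \ref{main}.
\end{proof}

The two propositions also give a multiplicity estimate in which a logarithm appears.

\begin{corollary}
Let $m(d)$ be the largest multiplicity at $y$ of a member of $|dN|$ containing $F$ exactly once. Then, as $d\to\infty$,
$$m(d)\sim\frac{3d\,\log\varphi}{\log d}.$$
\end{corollary}
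\begin{proof}
Let $k$ be the least positive even integer with $f_{3k+3}\geq d$, so that $k\sim\log d/(3\log\varphi)$. For large $d$, Proposition \ref{upper} gives $m(d)\geq\lfloor d/k\rfloor$. This is the lower estimate, and it implies $\log m(d)\geq(1-o(1))\log d$. Proposition \ref{lower} gives
$$m(d)\log\big(m(d)/128\big)\leq3d\log\varphi,$$
and the upper estimate follows.
\end{proof}

\begin{remark}
Lesieutre \cite{les1} found $\R$-divisors whose diminished base locus is not Zariski closed. The infinite chain of Section 2 might suggest that $kN-E$ is an integral example of this kind for large $k$. Theorem \ref{main} shows why the chain does not produce one: the ruled surface $F$ is itself in the diminished base locus, although with exponentially small multiplicity. The results here do not decide whether an integral divisor on a complex threefold can have a non-closed diminished base locus.
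\end{remark}

\begin{thebibliography}{99}

\bibitem{bpv} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{bks} T. Bauer, A. K\"uronya and T. Szemberg, \emph{Zariski chambers, volumes, and stable base loci}, J. Reine Angew. Math. 576 (2004), 209--233.

\bibitem{bm} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{bou} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 45--76.

\bibitem{cut} S. D. Cutkosky, \emph{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. 53 (1986), 149--156.

\bibitem{elmnp} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, M. Nakamaye and M. Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier 56 (2006), 1701--1734.

\bibitem{flt} S. Filip, J. Lesieutre and V. Tosatti, \emph{The volume of a divisor and cusp excursions of geodesics in hyperbolic manifolds}, preprint, 2023.

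\bibitem{fkl} M. Fulger, J. Koll\'ar and B. Lehmann, \emph{Volume and Hilbert function of $\R$-divisors}, Michigan Math. J. 65 (2016), 371--387.

\bibitem{hirz} F. Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. 19 (1973), 183--281.

\bibitem{keel} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999), 253--286.

\bibitem{kol} J. Koll\'ar, \emph{Quotients by finite equivalence relations}, in Current developments in algebraic geometry, MSRI Publ. 59, Cambridge Univ. Press, 2012, 227--256.

\bibitem{klm} A. K\"uronya, V. Lozovanu and C. Maclean, \emph{Volume functions of linear series}, Math. Ann. 356 (2013), 635--652.

\bibitem{les1} J. Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. 150 (2014), 1729--1741.

\bibitem{les2} J. Lesieutre, \emph{Notions of numerical Iitaka dimension do not coincide}, J. Algebraic Geom. 31 (2022), 113--126.

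\bibitem{nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Math. Soc. Japan, 2004.

\bibitem{wolfe} A. Wolfe, \emph{Cones and asymptotic invariants of multigraded systems of ideals}, J. Algebra 319 (2008), 1851--1869.

\bibitem{zar} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. 76 (1962), 560--615.

\end{thebibliography}
\end{document}
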